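# Unique tensor factorization of local algebras: a short proof by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakurai recently proved that a finite-dimensional split local algebra factors uniquely into tensor-irreducible algebras, in every characteristic and without commutativity. We give a one-page proof that avoids the main construction of that paper. Given a tensor factor $Q$ of $P_1\otimes\dots\otimes P_n$, either some $P_i$ can be made smaller while $Q$ remains a tensor factor, or $Q$ is the whole algebra. The argument also applies to complete local algebras.

## 1. Introduction

Let $F$ be any field. Algebras are associative and unital over $F$, and are finite-dimensional except in Section 4. An algebra $A$ is local with splitting field $F$ exactly when $A=F\oplus J$ for a nilpotent ideal $J$. We call such an algebra *split local*. An algebra is *irreducible* if it is not $F$ and is not a tensor product of two algebras different from $F$.

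**Theorem 1** (Sakurai [5])**.** *Let $A$ be split local, and suppose that*
$$A\cong P_1\otimes\dots\otimes P_n\cong Q_1\otimes\dots\otimes Q_m$$
*with all factors irreducible. Then $n=m$ and, after reordering, $P_i\cong Q_i$ for every $i$.*

**Previous results.** Horst [3] proved this for commutative algebras in characteristic zero. Hauser and Müller [2, Theorem 2] proved the analogue for quotients of complex power series rings; see also [1, §2.3]. Nüsken [4, p. 527] noted that the problem was open in positive characteristic. Sakurai's proof is the only earlier proof of the full theorem known to me.

The core of that proof [5, §3] is a factorization of any retract $Q$ of a product $B\otimes C$. It constructs a stable image $X\subseteq Q$, a quotient algebra $Y$ of $Q$, and a homomorphism $Q\to X\otimes Y$. Surjectivity comes from a five-part lemma on cotangent maps. Injectivity needs a separate estimate $\dim Q\le\dim X\dim Y$, obtained by expanding $Q$ as an $X$-module along the powers of an ideal. The factorization is then applied recursively.

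**What is new.** The proof below does without this factorization. It keeps $Q$ intact and shrinks the algebra around it. It needs no quotient algebra, no map into a newly built tensor product, and no module estimate. Its only computation is to write one linear operator as a triangular $2\times2$ block matrix in two ways.

The saving comes from remembering that $Q$ has a complement, instead of treating $Q$ only as a retract. The shrinking step (Lemma 2) is then symmetric, so one surjectivity argument gives an isomorphism. When no shrinking is possible, the complement is central and can be moved off each $P_i$ in turn, so it is trivial (Proposition 3).

**What is borrowed.** As in [5], I use the cotangent space and Fitting's lemma. The closing step, which picks a factor of largest dimension and matches the complements, follows [5, §§5–6]. Moving a central complement is modelled on the use of central automorphisms in the Remak–Krull–Schmidt theorem for groups. No result of the cited papers is assumed.

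## 2. Notation and three elementary facts

Let $A=F\oplus J$ be split local. Every subalgebra $S$ is split local, with radical $J_S=S\cap J$. The radical is the set of nilpotent elements, so homomorphisms preserve it. Each endomorphism of $A$ therefore induces a linear operator on the cotangent space $T=J/J^2$. We denote this operator by the same letter.

We write $A=B\otimes C$ when $B$ and $C$ are commuting subalgebras and multiplication $B\otimes C\to A$ is bijective. Then $B$ is a *tensor factor* of $A$, and $C$ is a *complement* of $B$. The *projection* $b$ is the algebra endomorphism of $A$ that fixes $B$ pointwise and kills $J_C$. The projection $c$ is defined symmetrically. Likewise $q,r$ denote the projections of a decomposition $A=Q\otimes R$.

**(a)** *On $T$, the projections $b,c$ are idempotents with $b+c=1$.*

This follows from $J=J_B\oplus J_C\oplus J_BJ_C$.

**(b)** *If $S$ is a subalgebra with $S+J^2=A$, then $S=A$.*

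Indeed $J=J_S+J^2$, so $J^d\subseteq S+J^{d+1}$ for all $d\geq 1$, and $J$ is nilpotent.

**(c)** *If $S$ is a subalgebra with $b(S)=B$, then $S$ and $C$ generate $A$.*

Each element of $J_B$ is $b(s)$ for some $s\in J_S$, and $b(s)\equiv s-c(s) \pmod{J^2}$ by (a). Now apply (b) to the subalgebra generated by $S$ and $C$.

## 3. The proof

**Lemma 2** (Shrinking)**.** *Let $A=B\otimes C=Q\otimes R$ be split local and let $k=\dim A$. Define endomorphisms of $A$ by*
$$u=(bq|_B)\otimes \mathrm{id}_C,\qquad v=\mathrm{id}_Q\otimes(rc|_R).$$
*Then $u^{2k}$ maps $V=v^k(A)=Q\otimes(rc)^k(R)$ isomorphically onto $U=u^k(A)=(bq)^k(B)\otimes C$.*

*Proof.* Consider the linear operator $w=1-br$ on $T$. By (a), we have $cw=c$, $bwb=bqb$, $wq=q$ and $rwr=rcr$. In block form,
$$
w=\begin{pmatrix}bq&*\\0&1\end{pmatrix}\ \text{ on } bT\oplus cT,
\qquad
w=\begin{pmatrix}1&*\\0&rc\end{pmatrix}\ \text{ on } qT\oplus rT .
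$$
The diagonal parts of these matrices are $u$ and $v$. So on $T$, the first matrix gives $\ker w^k=\ker u^k$, and the second gives $w^kT=v^kT$. Fitting's decomposition $T=\ker w^k\oplus w^kT$ now yields $u^kT=u^kv^kT$. Hence
$$U\subseteq u^k(V)+J^2 .$$
Apply $u^k$ to this inclusion. The images of the powers of $u$ have stabilized, so $u^k(U)=U$, and we obtain $U=u^{2k}(V)+J_U^2$. By (b), $u^{2k}(V)=U$.

Interchanging $B$ with $R$ and $C$ with $Q$ interchanges $u$ and $v$. So also $v^{2k}(U)=V$. Thus $\dim U=\dim V$, and $u^{2k}\colon V\to U$ is bijective. ∎

The next statement plays the role of Euclid's lemma. The $P_i$ in it need not be irreducible, and may equal $F$.

**Proposition 3.** *Let $Q$ be an irreducible tensor factor of a split local algebra $A=P_1\otimes\dots\otimes P_n$. Then one of the projections $p_j\colon A\to P_j$ is injective on $Q$.*

*Proof.* We use induction on $\dim A$. Write $A=P_i\otimes C_i$, where $C_i$ is the product of the other factors, and let $c_i$ be the projection onto $C_i$. For a complement $R$ of $Q$, let $r$ be the projection onto $R$ in $A=Q\otimes R$.

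*Case 1: $rc_i(R)\ne R$ for some complement $R$ and some $i$.*

Apply Lemma 2 with $B=P_i$ and $C=C_i$, and put $\psi=u^{2k}$. Then $\psi(Q)\cong Q$ is an irreducible tensor factor of
$$U=P_1\otimes\dots\otimes\psi(P_i)\otimes\dots\otimes P_n,$$
and $\dim U=\dim V<\dim A$. By induction, some $p_j\psi$ is injective on $Q$. Since $\psi$ acts on each factor separately, $p_j\psi=\psi p_j$. Hence $p_j$ is injective on $Q$.

*Case 2: $rc_i(R)=R$ for every complement $R$ and every $i$.*

Let $R$ be any complement of $Q$. Each $r(P_i)$ commutes with $r(C_i)=R$, and the $r(P_i)$ together generate $R$. So $R$ is commutative, and therefore central in $A=Q\otimes R$. Then $c_i(R)$ is central in $c_i(A)=C_i$, and therefore central in $A=P_i\otimes C_i$.

Since $r(c_i(R))=R$, fact (c) shows that $Q$ and $c_i(R)$ generate $A$. Multiplication $Q\otimes c_i(R)\to A$ is thus surjective. It is bijective because $\dim c_i(R)\le\dim R$. So *$c_i(R)$ is again a complement of $Q$*.

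As $R$ was arbitrary, we may apply this for $i=1,\dots,n$ in turn. Since $c_i$ kills the radical of $P_i$, the resulting complement is $c_n\cdots c_1(R)=F$. Hence $Q=A$. By irreducibility $A=P_j$ for some $j$, and $p_j$ is the identity. ∎

**Proof of Theorem 1.** We use induction on $\dim A$. If $A=F$, then $n=m=0$. Otherwise, regard all the factors as subalgebras of $A$. By symmetry we may assume that $Q=Q_1$ has the largest dimension among all the $P_i$ and $Q_j$. By Proposition 3, after reordering, $p_1\colon Q\to P_1$ is injective. It is then an isomorphism, by the choice of $Q$.

Put $C=P_2\otimes\dots\otimes P_n$ and $R=Q_2\otimes\dots\otimes Q_m$. By (c), $Q$ and $C$ generate $A$. Applying $r$ gives $r(C)=R$. Since $\dim C=\dim A/\dim Q=\dim R$, it follows that $C\cong R$. The induction hypothesis matches the remaining factors. ∎

**Example.** The freedom to change the complement in Proposition 3 is needed. Let $F$ have characteristic $2$ and contain an element $\lambda\ne0,1$. Take
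$$A=F[x]/(x^2)\otimes F[y]/(y^2),\qquad Q=F[x+y],\qquad R=F[x+\lambda y].$$
For this complement, Lemma 2 shrinks neither factor. For the complement $c_1(R)=F[y]$, it shrinks the second factor to $F$.

## 4. A by-product: complete local algebras

This section is not needed for Theorem 1. It extends the Hauser–Müller theorem to arbitrary fields and to noncommutative algebras.

Call $A$ *complete* if $A=F\oplus J$ for an ideal $J$ with $\dim J/J^2<\infty$ and $A=\varprojlim A/J^d$. In this section, tensor products are completed, irreducibility refers to completed products of complete algebras, and generation is topological.

**Theorem 4.** *Every complete algebra is a tensor product of finitely many irreducible complete algebras. The factors are unique up to isomorphism and order.*

*Proof.* Existence holds because $\dim T$ is additive under tensor products and vanishes only for $F$. For uniqueness we use three standard facts, all obtained by passing to associated graded algebras:

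- A homomorphism of complete algebras that is surjective on cotangent spaces is surjective. This replaces (b).
- The Hilbert series $H_A=\sum_d\dim(J^d/J^{d+1})\,t^d$ is multiplicative under tensor products.
- A surjection between complete algebras with the same Hilbert series is bijective. In particular, surjective endomorphisms are bijective.

Run both inductions of Section 3 on $\dim T$, with the following changes.

*In Lemma 2.* On each finite-dimensional algebra $A/J^d$, project onto the stable image of $u$ along its stable kernel. The image is a subalgebra and the kernel is an ideal, so these projections are algebra endomorphisms. They are compatible as $d$ varies, and their limit is an idempotent endomorphism $u^\infty=(bq|_B)^\infty\otimes\mathrm{id}_C$. Use it in place of both $u^k$ and $u^{2k}$, and treat $v$ likewise.

On $T$, these idempotents have the same kernels and images as high powers of $u$ and $v$. So the same matrix computation shows that $u^\infty\colon V\to U$ and $v^\infty\colon U\to V$ are surjective. Their composites are surjective endomorphisms, so both maps are bijective.

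*In Proposition 3.* In Case 1, $v$ is not surjective on $A$, hence not on $T$. So $U\cong V$ has a smaller cotangent space than $A$. In Case 2, the map $x\otimes y\mapsto x\,c_i(y)$ is a surjective endomorphism of $A=Q\otimes R$. It is therefore an automorphism fixing $Q$, and $c_i(R)$ is a complement. The same induction now gives a projection $p_j\colon Q\to P_j$ that is injective and is also injective on cotangent spaces.

*In the last step.* Choose $Q$ to be a factor with cotangent space of largest dimension. Then the injection $p_1\colon Q\to P_1$ is bijective on cotangent spaces, so it is an isomorphism. As before, $r\colon C\to R$ is surjective. It is bijective because $H_C=H_A/H_Q=H_R$. ∎

## References

[1] B. Hajra and M. Upmanyu, *Generalized Zariski cancellation for Brieskorn–Pham varieties*, arXiv:2606.26890 (2026).

[2] H. Hauser and G. Müller, *The cancellation property for direct products of analytic space germs*, Math. Ann. 286 (1990), 209–223.

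[3] C. Horst, *A cancellation theorem for Artinian local algebras*, Math. Ann. 276 (1987), 657–662.

[4] M. Nüsken, *Unique tensor factorization of loop-resistant algebras over a field of finite characteristic*, J. Algebra 251 (2002), 509–528.

[5] T. Sakurai, *Tensor factorization of local algebras*, arXiv:2609.38323 (2026).
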